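\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\on}{\overline{\nabla}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}
\title[A short proof of smooth compactness]{A short proof of smooth compactness for $f$-minimal hypersurfaces with bounded $f$-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a complete smooth metric measure space of dimension $3\leq n+1\leq 7$ with $Ric_f\geq\kappa>0$. Barbosa, Sharp and Wei showed that its complete embedded $f$-minimal hypersurfaces of bounded $f$-index and bounded weighted volume form a smoothly compact set. We give a short proof of their theorem. It rests on one elementary inequality: the square root of the distance between nearby sheets is a supersolution for $\Delta_f+\kappa/2$. This replaces both the removable singularity theorem and the construction of a positive Jacobi field.
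\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A smooth metric measure space $(M^{n+1},g,e^{-f}d\mu)$ is a connected Riemannian manifold whose volume form $d\mu$ is weighted by means of a smooth function $f$. In this setting the part of the Ricci tensor is played by the Bakry--\'Emery tensor
\begin{equation*}
Ric_f=Ric+\on^2f,
\end{equation*}
where $\on$ is the connection of $g$; see \cite{WW}. A hypersurface $\Sigma\subset M$, with local unit normal $\nu$ and mean curvature $H=\operatorname{div}_\Sigma\nu$, is $f$-minimal when
\begin{equation*}
H=\langle\on f,\nu\rangle .
\end{equation*}
For constant $f$ these are the minimal hypersurfaces. For $f=|x|^2/4$ on $\R^{n+1}$, where $Ric_f=\frac12g$, they are the self-shrinkers of mean curvature flow.

Choi and Schoen \cite{CS} proved smooth compactness for closed embedded minimal surfaces of fixed topological type in a closed three-manifold of positive Ricci curvature. Analogues were found by Colding--Minicozzi \cite{CM12} for self-shrinkers in $\R^3$, and by Li--Wei \cite{LW} and Cheng--Mejia--Zhou \cite{CMZ} for $f$-minimal surfaces. In higher dimensions Sharp replaced the topological bound by bounds on index and volume.

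\begin{thm}[\cite{Sharp}]\label{thm-sharp}
In a closed manifold $M^{n+1}$ of positive Ricci curvature, with $2\leq n\leq6$, every sequence of closed embedded minimal hypersurfaces of bounded volume and bounded index has a smoothly convergent subsequence.
\end{thm}

Barbosa, Sharp and Wei extended this to the weighted setting, where $M$ may be non-compact. The purpose of this paper is to give a simpler proof of their result.

\begin{thm}[\cite{BSW}]\label{main-thm}
Suppose that $(M^{n+1},g,e^{-f}d\mu)$ is complete, that $2\leq n\leq6$, and that $Ric_f\geq\kappa$ for a constant $\kappa>0$. For an integer $I$ and $0<\Lambda<\infty$, denote by $S_{\Lambda,I}$ the set of smooth complete embedded $f$-minimal hypersurfaces $\Sigma\subset M$ such that
\begin{itemize}
\item $ind_f(\Sigma)\leq I$,
\item $\Sigma$ has no boundary,
\item $\int_\Sigma e^{-f}dv\leq\Lambda$.
\end{itemize}
Then every sequence in $S_{\Lambda,I}$ has a subsequence converging to an element of $S_{\Lambda,I}$, with multiplicity one, in $C^k$ on compact sets for all $k$.
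\end{thm}

The $f$-index $ind_f$ is recalled in \S\ref{sec:vari}. Members of $S_{\Lambda,I}$ are non-empty, but need not be two-sided or connected. A Euclidean volume growth bound controls the Gaussian volume and passes to smooth limits, so the theorem has the following consequence.

\begin{corr}[\cite{BSW}]
Let $2\leq n\leq 6$. The complete embedded self-shrinkers $\Sigma\subset\R^{n+1}$ without boundary, with $ind_f(\Sigma)\leq I$ and with $Vol(\Sigma\cap B_R(x))\leq\Lambda R^n$ for all balls $B_R(x)$, form a smoothly compact set.
\end{corr}

The index bound easily gives convergence, possibly with multiplicity, away from a finite set $\cS$. The difficulty lies in what comes next. The proofs in \cite{Sharp,BSW} continue in three stages.
\begin{itemize}
\item[(a)] The limit is extended across $\cS$ by the regularity theory of Schoen--Simon \cite{SS} for \emph{singular} stable hypersurfaces, which needs a supplement when $n=2$.
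\item[(b)] If the multiplicity exceeds one, one passes to a cover on which the limit is two-sided. The height between two sheets is then normalised, and the Harnack inequality produces a positive Jacobi field off $\cS$.
\item[(c)] The Jacobi field is extended across $\cS$, as in \cite{CM12}. The limit is therefore stable, which the curvature hypothesis forbids.
\end{itemize}
Stage (c) can be shortened by a capacity argument, but the proofs that we know of all contain versions of (a) and (b).

We replace all three stages by a single inequality. Let $w(x)$ be the distance from $x\in\Sigma$ to the nearest other sheet of $\Sigma$. Wherever $w$ is small compared with the curvature scale, the Riccati equation gives
\begin{equation}\label{key}
\Delta_f\sqrt w\leq-\frac\kappa2\sqrt w .
\end{equation}
Integrating \eqref{key} on the approximating hypersurfaces shows that the multiplicity is one. On the limit, \eqref{key} and the minimum principle show that the density at each point of $\cS$ is at most one. Curvature cannot concentrate at such a point, so $\cS$ is empty.

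No Jacobi field, Harnack inequality, covering space or regularity theory for varifolds is needed. Besides textbook facts we quote two theorems: the curvature estimate for \emph{smooth} stable hypersurfaces, and Simons' theorem on stable cones. Both are also behind the earlier proofs. They are stated in \S\ref{sec:local}, inequality \eqref{key} is proved in \S\ref{sec:gap}, and Theorem \ref{main-thm} is proved in \S\ref{sec:proof}.

\begin{rem}
Studying the distance between minimal hypersurfaces is an old idea, which goes back to Frankel \cite{Fr}. It underlies the strong maximum principles of Simon \cite{Simon87} and Ilmanen \cite{Il}, and half-space theorems such as those in \cite{BJP}. The closest precedent for \eqref{key} is due to Colding and Minicozzi \cite[Corollary 0.5 and \S3]{CM26}. They obtain $\Delta\sqrt d\leq0$ in the viscosity sense for the distance $d$ between minimal surfaces, and deduce the half-space theorem in $\R^3$. Our inequality is a weighted version for two sheets of one hypersurface, and we prove it directly. The contribution of this paper is its use in place of (a)--(c).
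\end{rem}

\begin{rem}
The finite set $\cS$ and the stability of the limit in punctured balls are taken from \cite{Sharp}. Simons' theorem is applied at the points of $\cS$ in \cite{ACS}. A related statement, that stable hypersurfaces do not acquire multiplicity at small scales, is proved with Jacobi fields in \cite{Wang}. The test function in Proposition \ref{prop-mult} is that of Fischer-Colbrie and Schoen \cite{FCS}. The last blow-up in \S\ref{sec:proof} is the well-known proof of the smooth case of Allard's theorem; compare \cite{White}.
\end{rem}

\section{$f$-minimal hypersurfaces}\label{sec:prelim}

Throughout, $M$ satisfies the hypotheses of Theorem \ref{main-thm}. Operators with a bar belong to $M$, and those without belong to $\Sigma$. We write $B_s(p)$ for an open geodesic ball of $(M,g)$, $|\cdot|$ for unweighted $n$-volume, and $\omega_n$ for the volume of the unit ball of $\R^n$. An embedded hypersurface is properly embedded in an open set $W$ if its intersection with $W$ is closed in $W$. Only \S\ref{sec:gap} goes beyond standard material.

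\subsection{Variational properties}\label{sec:vari}
The $f$-minimal hypersurfaces are the critical points of $Vol_f(\Sigma)=\int_\Sigma e^{-f}dv$. The second variation along a compactly supported normal field $X$ is
\begin{equation*}
Q_f(X,X)=\int_\Sigma\left(|\nabla^\perp X|^2-|A|^2|X|^2-Ric_f(X,X)\right)e^{-f}dv,
\end{equation*}
where $A$ is the second fundamental form. The $f$-index is the largest dimension of a space on which $Q_f$ is negative definite. We call $\Sigma$ $f$-stable in an open set if $Q_f\geq0$ on the fields supported there. Fields with disjoint supports are $Q_f$-orthogonal. Hence, if $ind_f(\Sigma)\leq I$, then $\Sigma$ is $f$-stable in at least one of any $I+1$ disjoint open sets.

Let $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$, and define $\oD_f$ on $M$ in the same way. For a function $h$ on $M$ we have $\Delta h=\oD h-\on^2h(\nu,\nu)-H\partial_\nu h$. On an $f$-minimal hypersurface this becomes
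\begin{equation}\label{restrict}
\Delta_fh=\oD_fh-\on^2h(\nu,\nu).
\end{equation}
In particular, for $r=\dist(p,\cdot)$,
\begin{equation}\label{r2}
\Delta r^2=2n+O(r),\qquad\Delta_fr^2=2n+O(r)\qquad\text{on }\Sigma\cap B_{s_0}(p).
\end{equation}
Here and below, $s_0>0$ and the constants are independent of $\Sigma$, and are uniform for $p$ in a compact set.

The next two facts are due to Cheng, Mejia and Zhou \cite{CMZ}. We include short proofs.

\begin{lem}\label{lem-proper}
Every $\Sigma\in S_{\Lambda,I}$ is properly embedded in $M$, and meets a compact set that does not depend on $\Sigma$.
\end{lem}
\begin{proof}
Let $K\subset M$ be compact and $p\in\Sigma\cap K$. The intrinsic ball of radius $s\leq s_0$ about $p$ is precompact in $\Sigma$ and lies in $B_s(p)$. Let $V(s)$ be its volume. Integrating \eqref{r2} over it gives $(n-Cs)V\leq sV'$ for almost every $s$, so $V(s_0)\geq c>0$. Since $Vol_f(\Sigma)$ is finite, only boundedly many such balls can be disjoint. Thus $\Sigma\cap K$ is covered by finitely many intrinsic balls of radius $2s_0$, and is compact.

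Now fix $o\in M$, and let $\gamma:[0,D]\to M$ be a shortest unit speed geodesic from $o$ to $\Sigma$. Suppose $D>1$. Sum the second variation of length over the fields $\min\{s,1\}e_i$, where $e_1,\dots,e_n$ is a parallel orthonormal frame normal to $\gamma$. The boundary term is $-H=-(f\circ\gamma)'(D)$, so
\begin{equation*}
0\leq n-\int_0^D\min\{s,1\}^2Ric(\gamma',\gamma')\,ds-(f\circ\gamma)'(D).
\end{equation*}
Using $Ric(\gamma',\gamma')\geq\kappa-(f\circ\gamma)''$ on $[1,D]$, we find
$\kappa(D-1)\leq n+\sup_{B_1(o)}|Ric|+\sup_{B_1(o)}|\on f|$.
\end{proof}

\subsection{Local bounds on volume and curvature}\label{sec:local}
For properly embedded $\Sigma$, \eqref{r2} yields the usual monotonicity formula (see \cite[\S17]{Simon83}): for $0<s<t\leq s_0$,
\begin{equation}\label{mono}
e^{Cs}\frac{|\Sigma\cap B_s(p)|}{s^n}+\int_{\Sigma\cap(B_t(p)\setminus B_s(p))}\frac{(\partial_\nu r)^2}{r^n}\,dv\leq e^{Ct}\frac{|\Sigma\cap B_t(p)|}{t^n}.
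\end{equation}
For minimal hypersurfaces of $\R^{n+1}$ it holds with $C=0$ and $s_0=\infty$. It follows from \eqref{mono} that
\begin{equation}\label{vol}
|\Sigma\cap B_s(p)|\leq Cs^n\qquad\text{for }\Sigma\in S_{\Lambda,I},\ s\leq s_0,
\end{equation}
where $C$ now depends on $\Lambda$ as well.

The restriction $n\leq6$ enters only through the following two theorems.

\begin{thm}[{\cite[Corollary 1]{SS}}]\label{thm-SS}
Let $K$ be a compact subset of a Riemannian $(n+1)$-manifold, with $2\leq n\leq6$, and let $a>0$. There are $s_0,C>0$ with the following property. If $x\in K$, $s\leq s_0$, and $\Sigma\ni x$ is a smooth, properly embedded, stable minimal hypersurface in $B_s(x)$ with $|\Sigma|\leq as^n$, then $|A|(x)\leq C/s$.
\end{thm}

Such a $\Sigma$ is automatically two-sided, because small balls are simply connected. Now $Vol_f$ is the volume functional of $\tilde g=e^{-2f/n}g$. On compact sets $g$ and $\tilde g$ are comparable, and the two second fundamental forms satisfy $|A|\leq C(|\tilde A|+1)$. Therefore Theorem \ref{thm-SS} also holds for $f$-stable $f$-minimal hypersurfaces of $(M,g)$, and we use it in this form.

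\begin{thm}[\cite{Simons}]\label{thm-simons}
Let $Z$ be a closed connected embedded minimal hypersurface of the unit sphere $\mathbb S^n$, with $2\leq n\leq6$. If the cone $\{tz:t>0,\ z\in Z\}$ is stable in $\R^{n+1}\setminus\{0\}$, then $Z$ is an equator.
\end{thm}

For $n=2$ this is trivial, since $Z$ is then a closed geodesic.

\subsection{Convergence with multiplicity}
We say that $\Sigma_j$ converges to $\Sigma$ in an open set $W$ with multiplicity $m$ if the following holds. Each point of $W\setminus\Sigma$ has a neighbourhood that $\Sigma_j$ eventually avoids. Each $x\in\Sigma$ has a neighbourhood in which $\Sigma_j$ eventually consists of $m(x)\geq1$ disjoint graphs over $\Sigma$, all tending to zero smoothly. The function $m$ is locally constant.

\begin{lem}\label{lem-conv}
Let $(g_j,f_j)\to(g,f)$ smoothly on compact subsets of a manifold $W$. Let $\Sigma_j$ be properly embedded and $f_j$-minimal for $g_j$, with locally uniform bounds on volume and on $|A_j|$. Then a subsequence converges, with finite multiplicity, to a properly embedded and possibly empty $f$-minimal hypersurface $\Sigma$. Along this subsequence, $ind_f(\Sigma)\leq\liminf_j ind_{f_j}(\Sigma_j)$.
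\end{lem}

As usual, it is enough for the $j$-th data to be defined on open sets that exhaust $W$.

\begin{proof}
The convergence is standard. The two bounds write $\Sigma_j$ locally as a bounded number of graphs of uniform size. These subconverge smoothly by elliptic estimates, and by the strong maximum principle the limits of disjoint graphs are disjoint or locally equal.

Suppose that $Q_f$ is negative definite on the span of independent fields $X_1,\dots,X_k$. Extend the fields $m^{-1/2}X_a$ to compactly supported fields on $W$, and let $X_a^j$ be their normal parts along $\Sigma_j$. Then $Q_{f_j}(X_a^j,X_b^j)\to Q_f(X_a,X_b)$. This matrix is therefore negative definite for large $j$, so $ind_{f_j}(\Sigma_j)\geq k$.
\end{proof}

\subsection{The distance between sheets}\label{sec:gap}
Let $\Sigma\subset M$ be an embedded hypersurface, and let $E:T^\perp\Sigma\to M$ be its normal exponential map. For $x\in\Sigma$ set
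\begin{equation*}
w(x)=\inf\{|v|:\ v\in T^\perp\Sigma,\ v\neq0,\ E(v)=x\},
\end{equation*}
with $\inf\emptyset=\infty$. No choice of unit normal is involved, and $w$ scales like a length.

Suppose that $\Sigma_j\to\Sigma$, and that $x_j\in\Sigma_j$ tends to $x\in\Sigma$. If $m(x)\geq2$, a shortest geodesic from $x_j$ to one of the other graphs meets that graph orthogonally, and its length tends to zero. Writing $w_j$ for the function associated with $\Sigma_j$, we conclude that
\begin{equation}\label{wto0}
m(x)\geq2\quad\Longrightarrow\quad w_j(x_j)\to0 .
\end{equation}

\begin{lem}\label{lem-key}
Let $\Sigma$ be an embedded $f$-minimal hypersurface, $x\in\Sigma$ and $\rho>0$. Suppose that, in $B_\rho(x)$, $\Sigma$ is properly embedded, $|A|\leq\rho^{-1}$ and $|sect(M)|\leq\rho^{-2}$. If $w(x)<\rho/5$, then near $x$ the function $\sqrt w$ is the minimum of finitely many smooth positive functions $u$ on $\Sigma$, each of which satisfies
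\begin{equation*}
\Delta_fu\leq-\frac\kappa2u .
\end{equation*}
In particular, near $x$, $\sqrt w$ is positive and Lipschitz, and satisfies \eqref{key} weakly.
\end{lem}
\begin{proof}
Let $\mathcal K$ be the set of normal vectors $v$ with $|v|\leq\rho/5$ and $E(v)\in\overline B_{\rho/5}(x)$. This set is compact, and the corresponding geodesics stay in $B_\rho(x)$. Parametrise such a geodesic $\gamma$ by arclength from $\Sigma$. Along $\gamma$, the shape operator $T$ of the hypersurfaces parallel to $\Sigma$ solves the Riccati equation
\begin{equation*}
T'=-T^2-R(\cdot,\gamma')\gamma' .
\end{equation*}
Initially the operator norm satisfies $\|T\|\leq\rho^{-1}$, and $\|T'\|\leq5\rho^{-2}$ for as long as $\|T\|\leq2\rho^{-1}$. Hence $\|T\|\leq2\rho^{-1}$ along all of $\gamma$. There are thus no focal points, and $E$ is a local diffeomorphism at every point of $\mathcal K$. Taking the trace, we also get
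\begin{equation}\label{trace}
\left(\operatorname{tr}T-\langle\on f,\gamma'\rangle\right)'=-|T|^2-Ric_f(\gamma',\gamma')\leq-\kappa .
\end{equation}
The quantity in brackets vanishes initially, because $\Sigma$ is $f$-minimal.

By compactness, $x$ has finitely many preimages in $\mathcal K$: the zero vector at $x$, and non-zero vectors $v_1,\dots,v_k$. Here $k\geq1$, since $w(x)<\rho/5$. Each preimage extends to a smooth local inverse of $E$. Again by compactness, these inverses account for all preimages in $\mathcal K$ of points near $x$. On $\Sigma$, the inverse through the zero vector is the zero section. Therefore $w=\min_i|v_i|$ on $\Sigma$ near $x$, and in this minimum we may discard those $i$ with $|v_i(x)|>w(x)$.

Let $d=|v_i|$ be one of the remaining functions. It is smooth near $x$ in $M$, and $0<d<\rho/5$. By the Gauss lemma, $\on d=\gamma'$. The Hessian $\on^2d$ annihilates $\on d$ and equals $T$ on the orthogonal complement. So \eqref{trace} and the bound on $T$ give
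\begin{equation*}
\oD_fd\leq-\kappa d,\qquad\|\on^2d\|\leq\frac2\rho\leq\frac1{2d}.
\end{equation*}
The component of $\nu$ orthogonal to $\on d$ has squared length $1-\langle\nu,\on d\rangle^2=|\nabla d|^2$. Hence $|\on^2d(\nu,\nu)|\leq|\nabla d|^2/(2d)$, and \eqref{restrict} yields
\begin{equation*}
\Delta_f\sqrt d=\frac1{2\sqrt d}\left(\oD_fd-\on^2d(\nu,\nu)-\frac{|\nabla d|^2}{2d}\right)\leq-\frac\kappa2\sqrt d .
\end{equation*}
The last assertion holds because a minimum of finitely many supersolutions is a weak supersolution.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

Fix a sequence $\Sigma_j\in S_{\Lambda,I}$. We begin with the usual convergence away from finitely many points.

\begin{prop}\label{prop-conv}
After passing to a subsequence, there is a set $\cS\subset M$ of at most $I$ points such that:
\begin{itemize}
\item[(i)] each $p\in\cS$ is the limit of points $y_j\in\Sigma_j$ with $|A_j|(y_j)\to\infty$;
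\item[(ii)] in $M\setminus\cS$, $\Sigma_j$ converges with finite multiplicity to a properly embedded $f$-minimal hypersurface $\Sigma$, possibly empty, with $ind_f(\Sigma)\leq I$ and $Vol_f(\Sigma)\leq\Lambda$.
\end{itemize}
\end{prop}
\begin{proof}
Start with $\cS=\emptyset$. If $|A_j|$ is not uniformly bounded on some compact subset of $M\setminus\cS$, pass to a subsequence for which (i) holds at a new point, add that point to $\cS$, and repeat. Let $p$ be any point so chosen, and let $s>0$ be small. By \eqref{vol} and Theorem \ref{thm-SS} at $y_j$, $\Sigma_j$ is not $f$-stable in $B_s(p)$ once $j$ is large. The index bound therefore stops the process after at most $I$ steps. Lemma \ref{lem-conv} and Fatou's lemma now give (ii).
\end{proof}

We first apply Lemma \ref{lem-key} to the hypersurfaces $\Sigma_j$.

\begin{prop}\label{prop-mult}
The convergence in Proposition \ref{prop-conv} has multiplicity one.
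\end{prop}
\begin{proof}
Suppose that $\Gamma=\{x\in\Sigma:m(x)\geq2\}$ contains a point $q$. The sets $\Gamma$ and $\Sigma\setminus\Gamma$ are disjoint and closed in $M\setminus\cS$. Choose an open set $U\supset\Gamma$ in $M\setminus\cS$ whose closure misses $\Sigma\setminus\Gamma$, and put $\Gamma_j=\Sigma_j\cap U$.

Let $\chi$ be a Lipschitz function with compact support in $M\setminus\cS$. For large $j$, $\Sigma_j$ avoids $\partial U\cap\spt\chi$, so $\Gamma_j\cap\spt\chi$ is compact. By \eqref{wto0}, $w_j\to0$ uniformly on this set. The curvatures are uniformly bounded near $\spt\chi$, so for large $j$ Lemma \ref{lem-key} applies at each point of $\Gamma_j\cap\spt\chi$, with a fixed $\rho$. Put $u=\sqrt{w_j}$ and test \eqref{key} with $\chi^2/u$. This gives
\begin{equation}\label{test}
\begin{split}
\frac\kappa2\int_{\Gamma_j}\chi^2e^{-f}dv
&\leq\int_{\Gamma_j}\left(2\chi\langle\nabla\chi,\nabla\log u\rangle-\chi^2|\nabla\log u|^2\right)e^{-f}dv\\
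&\leq\int_{\Gamma_j}|\nabla\chi|^2e^{-f}dv .
\end{split}
\end{equation}

For small $\delta>0$, take $\chi$ to be the minimum of the functions
\begin{equation*}
1,\qquad\big(2-\delta\dist(q,\cdot)\big)_+,\qquad\left(2-\frac{\log\dist(p,\cdot)}{\log\delta}\right)_+\quad(p\in\cS).
\end{equation*}
Since $n\geq2$, summing \eqref{vol} over dyadic annuli shows that the integral of $\dist(p,\cdot)^{-2}$ over $\Sigma_j\cap(B_\delta(p)\setminus B_{\delta^2}(p))$ is at most $C|\log\delta|$. The right side of \eqref{test} is therefore at most $\Lambda\delta^2+C/|\log\delta|$, with $C$ independent of $j$ and $\delta$. On the other hand, there is a fixed ball $B\subset U$ about $q$ on which $\chi=1$ for all small $\delta$. Letting $j\to\infty$ and then $\delta\to0$, we get $Vol_f(\Gamma\cap B)=0$. This is a contradiction.
\end{proof}

By \eqref{vol}, no volume concentrates at $\cS$. So Proposition \ref{prop-mult} shows that the volume measures of $\Sigma_j$ converge to that of $\Sigma$ on the whole of $M$. Consequently \eqref{mono} and \eqref{vol} hold for $\Sigma$, also at points $p\in\cS$. In particular the density
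\begin{equation*}
\theta(p)=\lim_{s\to0}\frac{|\Sigma\cap B_s(p)|}{\omega_ns^n}
\end{equation*}
exists. We now apply Lemma \ref{lem-key} to the limit $\Sigma$.

\begin{prop}\label{prop-density}
For every $p\in\cS$ we have $\theta(p)\leq1$.
\end{prop}
\begin{proof}
Suppose that $\theta(p)>1$, and put $r=\dist(p,\cdot)$. The hypersurface $\Sigma$ is $f$-stable in some punctured ball about $p$, since otherwise we could choose successively $I+1$ disjoint annuli in which it is not. Theorem \ref{thm-SS}, applied in $B_{r(x)/2}(x)$, then gives
\begin{equation}\label{curv}
|A|\leq C/r\qquad\text{on $\Sigma$ near }p .
\end{equation}

We claim that $w=o(r)$ near $p$. Take any $x_i\in\Sigma$ tending to $p$, and dilate $\Sigma$ by $1/r(x_i)$ in normal coordinates at $p$. By \eqref{vol}, \eqref{curv} and Lemma \ref{lem-conv}, a subsequence converges in $\R^{n+1}\setminus\{0\}$ to a stable minimal hypersurface $\mathcal C$. The dilated points $x_i$ subconverge to a point of $\mathcal C\cap\mathbb S^n$. The integral of $(\partial_\nu r)^2r^{-n}$ is scale invariant, and by \eqref{mono} it is finite over $\Sigma\cap B_{s_0}(p)$. Hence $\partial_\nu r=0$ on $\mathcal C$, which means that $\mathcal C$ is a cone.

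By Theorem \ref{thm-simons}, each component of $\mathcal C\cap\mathbb S^n$ is an equator. Any two equators meet, so $\mathcal C$ is a single punctured hyperplane. By \eqref{vol} no volume is lost at the origin, so the multiplicity of $\mathcal C$ equals $\theta(p)$, and is thus at least two. Now \eqref{wto0} gives $w(x_i)/r(x_i)\to0$ along the subsequence. As the sequence $x_i$ was arbitrary, the claim follows.

By the claim and \eqref{curv}, there are $c,\delta>0$ such that Lemma \ref{lem-key} applies, with $\rho=c\,r(x)$, at every point $x$ of $\Omega=\Sigma\cap\{0<r\leq\delta\}$. In particular $\sqrt w$ is positive and continuous on $\Omega$. After decreasing $\delta$, \eqref{r2} and $|\nabla r|\leq1$ give
\begin{equation*}
\Delta_fr^{1/4}\geq\frac14r^{-7/4}\left(n-\frac74-Cr\right)>0\qquad\text{on }\Omega .
\end{equation*}
Choose $\varepsilon>0$ so that
\begin{equation*}
h=\sqrt w-\varepsilon r^{1/4}
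\end{equation*}
is non-negative on the compact set $\Sigma\cap\{r=\delta\}$. Since $\sqrt w=o(r^{1/2})$, the function $h$ is negative near $p$ and tends to zero at $p$. It therefore attains a negative minimum over $\Omega$ at a point $x$ with $0<r(x)<\delta$. Let $u$ be one of the smooth functions of Lemma \ref{lem-key} with $u(x)=\sqrt{w(x)}$. Then $u-\varepsilon r^{1/4}$ has a local minimum at $x$. But $\Delta_f(u-\varepsilon r^{1/4})<0$ at $x$, which is a contradiction.
\end{proof}

It remains to see that curvature cannot concentrate where the density is at most one.

\begin{proof}[Proof of Theorem \ref{main-thm}]
We show that $\cS$ is empty. Suppose that $p\in\cS$, and take $y_j$ as in Proposition \ref{prop-conv}(i). Put $\delta_j=|A_j|(y_j)^{-1/2}$, and let $x_j$ maximise $(\delta_j-\dist(y_j,\cdot))|A_j|$ over $\Sigma_j\cap\overline B_{\delta_j}(y_j)$. Set
\begin{equation*}
\lambda_j=|A_j|(x_j),\qquad\tau_j=\tfrac12\big(\delta_j-\dist(y_j,x_j)\big).
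\end{equation*}
Then $x_j\to p$, $\lambda_j\tau_j\to\infty$, and $|A_j|\leq2\lambda_j$ in $B_{\tau_j}(x_j)$. Dilate $\Sigma_j$ by $\lambda_j$ about $x_j$. By \eqref{vol} and Lemma \ref{lem-conv}, a subsequence converges to a properly embedded minimal hypersurface $N\subset\R^{n+1}$ with $0\in N$ and $|A_N|(0)=1$. For every $R>0$ and every small $t>0$, \eqref{mono} gives
\begin{equation*}
\frac{|N\cap B_R(0)|}{R^n}\leq\limsup_{j\to\infty}e^{Ct}\frac{|\Sigma_j\cap B_t(x_j)|}{t^n}\leq e^{Ct}\frac{|\Sigma\cap\overline B_t(p)|}{t^n}.
\end{equation*}
Letting $t\to0$ and using Proposition \ref{prop-density}, we obtain $|N\cap B_R(0)|\leq\omega_nR^n$ for all $R$. The Euclidean case of \eqref{mono}, with $s\to0$, now forces $N$ to be a cone about $0$. A cone that is smooth at its vertex is flat, and this contradicts $|A_N|(0)=1$.

Thus $\cS=\emptyset$. By Propositions \ref{prop-conv} and \ref{prop-mult}, $\Sigma_j$ converges to $\Sigma$ smoothly on compact subsets of $M$, with multiplicity one, and $ind_f(\Sigma)\leq I$ and $Vol_f(\Sigma)\leq\Lambda$. The limit is properly embedded in $M$, so it is complete and has no boundary. It is non-empty by Lemma \ref{lem-proper}. Hence $\Sigma\in S_{\Lambda,I}$.
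\end{proof}

\end{document}
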